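\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{The degrees of self-maps of complex quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the smooth complex quadric of dimension $n$ has a continuous self-map acting on second cohomology by a given integer $k$, except precisely when $n\equiv 4 \pmod 8$ and $k\equiv 2\pmod 4$.
\end{abstract}

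\maketitle

\section{Introduction}

Let $X$ be a space whose integral cohomology is concentrated in even degrees. For an integer $k$, the Adams endomorphism $\Psi^k$ of the ring $H^*(X)$ is multiplication by $k^i$ on $H^{2i}(X)$. We call an endomorphism of $H^*(X)$ realizable if it is induced by a continuous self-map of $X$. Adams endomorphisms are central to the study of self-maps of flag manifolds $G/P$. In the known classification theorems, the cohomology endomorphism induced by a self-map of nonzero degree is an Adams endomorphism up to a symmetry. See Glover and Homer \cite{GH}, Papadima \cite{P} and, for maximal parabolic subgroups $P$, the recent work of Duan, Huang and Zhao \cite{DHZ}. To turn such a theorem into a list of the endomorphisms that actually occur, one has to solve the following problem. Forms of it are discussed in \cite{GH,P,D,KT}.

\begin{problem}
\label{problem}
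For which integers $k$ is the Adams endomorphism $\Psi^k$ of $H^*(G/P)$ realizable?
\end{problem}

On projective spaces every $k$ is realized by a coordinatewise power map. In general there are two classical sources of self-maps. Unstable Adams operations give integers $k$ prime to the order of the Weyl group \cite{Su,F,P}, and rational homotopy theory gives all sufficiently divisible $k$ \cite{GH,P}. Neither method says anything about a value such as $k=2$.

This paper solves Problem \ref{problem} for the smooth quadrics
$$Q_n=\{[z]\in\C P^{n+1}\,\vert\,z_0^2+\cdots+z_{n+1}^2=0\}=SO(n+2)/(SO(2)\times SO(n)).$$
The closest earlier work is that of Paranjape and Srinivas. They proved that every nonconstant holomorphic self-map of $Q_n$ is an automorphism for $n\ge 3$ \cite{PS1}, and that, in contrast, continuous self-maps of suitably divisible degrees exist \cite{PS2}. The complete answer is as follows.

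\begin{theorem}
\label{main}
Let $n\ge 1$ and $k\in\Z$. The Adams endomorphism $\Psi^k$ of $H^*(Q_n)$ fails to be realizable if and only if $n\equiv 4\pmod 8$ and $k\equiv 2\pmod 4$.
\end{theorem}

\begin{corollary}
\label{degrees}
For $n\ge 3$, the set of mapping degrees of self-maps of $Q_n$ is
$$\begin{cases}
\{k^n\,\vert\,k\in\Z\}&\text{if }n\not\equiv 4\pmod 8,\\
\{k^n\,\vert\,k\in\Z,\ k\not\equiv 2\pmod 4\}&\text{if }n\equiv 4\pmod 8.
\end{cases}$$
\end{corollary}

The exceptional case is detected in $K$-theory. The endomorphism $\Psi^k$ corresponds under the Chern character to the Adams operation $\psi^k$. This allows us to compute the $\hat A$-genus of the inverse image of a submanifold under a hypothetical self-map, and the result can have the wrong parity. The same computation applies to the Grassmannian $\Gr_m(\C^{m+l})$ of $m$-planes in $\C^{m+l}$.

\begin{theorem}
\label{grassmannian}
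Let $m\equiv 2\pmod 4$, and let $k=2^ek'$ with $e\ge 1$ and $k'$ odd. If the Adams endomorphism $\Psi^k$ of $H^*(\Gr_m(\C^{m+l}))$ is realizable, then $2^e>l$.
\end{theorem}

For $\Gr_2(\C^4)=Q_4$ this condition is also sufficient, by Theorem \ref{main}. We prove no converse for larger Grassmannians, and our results do not decide Problem \ref{problem} for complete flag manifolds.

For the existence part of Theorem \ref{main}, we replace monomorphisms of vector bundles by antipodal maps of their sphere bundles, as Haefliger and Hirsch did for immersions \cite{HH}. The quadric lies exactly one dimension outside the range in which this replacement is automatic. We remove the resulting extra obstruction by a modification near a middle-dimensional sphere. What remains is a problem of Borsuk--Ulam type. We reduce its most delicate case, $k=2$, to Stolz's determination of the level of real projective spaces \cite{St}.

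Cohomology has integer coefficients when no coefficients are indicated.

\section{A parity obstruction}

This section derives a necessary condition for the realizability of $\Psi^k$ for even $k$. For a closed spin manifold $M$ of even dimension and $\eta\in K(M)$, put
$$\ind(\eta):=\langle\hat A(M)\,\ch(\eta),[M]\rangle.$$
We need the following integrality theorem.

\begin{theorem}
[Atiyah and Hirzebruch \cite{AH}]
\label{integrality}
The number $\ind(\eta)$ is an integer for every $\eta\in K(M)$. The $\hat A$-genus of a closed spin manifold of dimension congruent to $4$ modulo $8$ is even.
\end{theorem}

The additional factor $2$ in Theorem \ref{integrality} comes from the difference between real and quaternionic $K$-theory. The same factor appears in the congruences of Feder and Gitler \cite{FG} for self-maps of quaternionic projective spaces.

\begin{proposition}
\label{obstruction}
Let $X$ be a closed smooth manifold with cohomology in even degrees only, and let $m\equiv 2\pmod 4$ and $e\ge 1$. Suppose that we are given
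\begin{enumerate}
\item a closed submanifold $Z\subset X$ whose normal bundle $\nu$ is a complex vector bundle of rank $m$, and a complex line bundle $D$ over $X$ with $D\vert_Z\cong\det\nu$;
\item a closed spin manifold $M$ of dimension $2^{e+1}m$ and a map $j\colon M\to X$ such that $\langle j^*(z)^{2^e},[M]\rangle$ is odd, where $z\in H^{2m}(X)$ is the class dual to $Z$.
\end{enumerate}
Then $\Psi^k$ is not realizable for $k=2^ek'$ with $k'$ odd.
\end{proposition}

\begin{proof}
Let $i\colon Z\to X$ be the inclusion, and let $x_1,\ldots,x_m$ be the Chern roots of $\nu$. Pulling back the $K$-theory Thom class of $\nu$ along the collapse map, we get $\xi\in K(X)$ with
$$\ch(\xi)=i_*\Bigl(\prod_r\frac{1-\exp(-x_r)}{x_r}\Bigr)=z+\text{higher terms}.$$
Since $c_1(D)$ restricts to $x_1+\cdots+x_m$, the projection formula gives
\begin{equation}
\label{A-hat}
i_*\bigl(\hat A(\nu)^{-1}\bigr)=\exp(c_1(D)/2)\,\ch(\xi).
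\end{equation}

Assume that $f\colon X\to X$ realizes $\Psi^k$. Deform $f\circ j$ to a smooth map $g$ transverse to $Z$, and put $Y:=g^{-1}(Z)$. The normal bundle $g^*\nu$ of $Y$ in $M$ is spin, because its first Chern class is the restriction of $k\,j^*c_1(D)$. Hence $Y$ is a closed spin manifold of dimension $2m(2^e-1)\equiv 4\pmod 8$. By Theorem \ref{integrality}, its $\hat A$-genus is even.

On the other hand, put $\eta:=j^*\xi$. We have $\ch\circ\psi^k=\Psi^k\circ\ch$, so \eqref{A-hat} yields
$$\langle\hat A(Y),[Y]\rangle=\langle\hat A(M)\,g^*i_*(\hat A(\nu)^{-1}),[M]\rangle=\ind\bigl(j^*D^{k/2}\cdot\psi^k(\eta)\bigr).$$
The congruence $\psi^2(y)\equiv y^2\pmod{2K(M)}$ implies
$$\psi^k(\eta)\equiv\psi^{k'}(\eta)^{2^e}\pmod{2K(M)}.$$
For dimensional reasons, the Chern character of the right-hand side is the top-degree class $(k')^{2^em}j^*(z)^{2^e}$. Since $\ind$ is integer valued, we conclude that
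$$\langle\hat A(Y),[Y]\rangle\equiv(k')^{2^em}\langle j^*(z)^{2^e},[M]\rangle\equiv 1\pmod 2.$$
This is a contradiction.
\end{proof}

The following corollary contains Theorem \ref{grassmannian} as the case $r=2$.

\begin{corollary}
Let $X=U(n_1+\cdots+n_r)/(U(n_1)\times\cdots\times U(n_r))$ with $n_1\equiv 2\pmod 4$. If $2\le 2^e\le n_2$ and $k'$ is odd, then the endomorphism $\Psi^{2^ek'}$ of $H^*(X)$ is not realizable.
\end{corollary}

\begin{proof}
Put $m:=n_1$, and let $S$ be the first tautological bundle over $X$. Let $Z$ be the zero set of a transverse section of $S^*$, so that $z=c_m(S^*)$, and let $D:=\det S^*$. Let $j$ be the inclusion
$$M:=\Gr_m(\C^{m+2^e})\subset\Gr_m(\C^{m+n_2})\subset X.$$
The manifold $M$ is spin, since $c_1(M)=(m+2^e)c_1(S^*)$. Moreover $\langle c_m(S^*)^{2^e},[M]\rangle=1$. So Proposition \ref{obstruction} applies.
\end{proof}

\section{Self-maps of quadrics and equivariant maps}

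This section reduces the construction of self-maps of quadrics to that of equivariant maps into a sphere. We fix $n\ge 3$ and write $N:=n+2$ and $Q:=Q_n$. Let
$$V:=\{z\in\C^N\,\vert\,\|z\|=1,\ z\cdot z=0\},$$
where the dot denotes the standard complex bilinear form. The points of $V$ are the vectors $(x+iy)/\sqrt2$ with $x,y\in\R^N$ orthonormal. Thus $V$ is the unit tangent bundle of $S^{n+1}$, and $Q=V/S^1$.

Fix $x_0\in S^{n+1}$. The points $(x_0+iy)/\sqrt2$ form a sphere $S^n\subset V$, which projects diffeomorphically onto a sphere $\Sigma\subset Q$. If we regard $Q$ as the Grassmannian of oriented $2$-planes $\Pi\subset\R^N$, then $\Sigma$ consists of the planes containing $x_0$. The tangent space of $Q$ at $\Pi$ is $\mathrm{Hom}(\Pi,\Pi^\perp)$, so the normal bundle of $\Sigma$ is isomorphic to $TS^n$.

We recall the standard description of the cohomology of $Q$. It is torsion free and concentrated in even degrees. The group $H^2(Q)$ is generated by the hyperplane class $h$, and $\langle h^n,[Q]\rangle=2$.
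\begin{itemize}
\item If $n$ is odd, then $h$ generates the ring $H^*(Q;\Q)$. A linear subspace $\C P^{(n-1)/2}\subset Q$ induces isomorphisms in homology in degrees $\le n$.
\item If $n$ is even, then $H^n(Q)$ has a basis $a,b$ dual to linear subspaces $\C P^{n/2}$ from the two rulings, with
$$a+b=h^{n/2},\qquad ha=hb.$$
We have $\langle a^2,[Q]\rangle=1$ if $n\equiv 0\pmod 4$. The class $v:=a-b$ generates the kernel of multiplication by $h$ on $H^n(Q)$, and it is dual to $\Sigma$ up to sign. It satisfies
\begin{equation}
\label{v}
v^2=(-1)^{n/2}h^n,\qquad v\equiv h^{n/2}\pmod 2,\qquad\langle v,[\Sigma]\rangle=\pm2.
\end{equation}
The ring $H^*(Q;\Q)$ is generated by $h$ and $v$.
\end{itemize}

\begin{lemma}
\label{h-suffices}
Let $k\ne 0$. If there is a map $f\colon Q\to Q$ with $f^*h=kh$, then $\Psi^k$ is realizable.
\end{lemma}

\begin{proof}
This is clear for odd $n$. For even $n$, the relation $hv=0$ and \eqref{v} force $f^*v=\pm k^{n/2}v$. The reflection of $\R^N$ in the hyperplane $x_0^\perp$ induces a holomorphic automorphism of $Q$ which is the antipodal map on $\Sigma$. It fixes $h$ and sends $v$ to $-v$. Composing with it if necessary, we obtain the sign $+$.
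\end{proof}

Let $F$ be the space of maps $\gamma\colon S^1\to S^{n+1}$ with $\gamma(-u)=-\gamma(u)$. The circle acts on $F$ by $(t\gamma)(u)=\gamma(ut)$. We embed $V$ equivariantly in $F$ by sending $z$ to the great circle $u\mapsto\sqrt2\,\mathrm{Re}(uz)$. Evaluation at $1$ is a fibration $F\to S^{n+1}$, whose fiber $\Omega$ over $x_0$ is the space of paths from $x_0$ to $-x_0$. It restricts to the fibration $V\to S^{n+1}$, whose fiber is the sphere $S^n$ above.

Under $\Omega\simeq\Omega S^{n+1}$, the inclusion $S^n\to\Omega$ is the suspension map. By James \cite{J},
\begin{equation}
\label{james}
\Omega S^{n+1}\simeq S^n\cup_{[\iota_n,\iota_n]}e^{2n}\cup e^{3n}\cup\cdots.
\end{equation}
Since $\pi_*(F,V)\cong\pi_*(\Omega,S^n)$, the pair $(F,V)$ is $(2n-1)$-connected and $\pi_{2n}(F,V)\cong\Z$.

Put $B:=ES^1\times_{S^1}F$, and identify its subspace $ES^1\times_{S^1}V$ with $Q$ up to homotopy. Then $(B,Q)$ is a $(2n-1)$-connected pair of simply connected spaces. By the Hurewicz theorem, restriction gives
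$$H^{2n}(B,Q)\cong H^{2n}(F,V)\cong H^{2n}(\Omega,S^n)\cong\Z.$$
Let $\theta$ denote a generator of this group, and also its image in $H^{2n}(B)$. We have $H^i(B)\cong H^i(Q)$ for $i\le 2n-2$. So we regard $h$, and also $v$ when $n$ is even, as classes on $B$.

\begin{lemma}
\label{compress}
A map $f\colon Q\to B$ with $f^*\theta=0$ is homotopic to a map into $Q\subset B$.
\end{lemma}

\begin{proof}
The primary obstruction to compressing $f$ into the subspace lies in $H^{2n}(Q;\pi_{2n}(B,Q))$, and it is $\pm f^*\theta$. There are no further obstructions, since $\dim_\R Q=2n$.
\end{proof}

For $k\ge 1$, put $\zeta_k:=\exp(\pi i/k)$.

\begin{proposition}
\label{reduction}
Let $k\ge 1$, and assume that $n$ or $k$ is even. If there is a map $\varphi\colon V\to S^{n+1}$ with $\varphi(\zeta_kz)=-\varphi(z)$, then $\Psi^k$ is realizable.
\end{proposition}

\begin{proof}
Define $G\colon V\to F$ by $G(z)(u):=\varphi(u^{1/k}z)$. This does not depend on the choice of the $k$th root, and it satisfies
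\begin{equation}
\label{weight}
G(tz)=t^kG(z)\qquad(t\in S^1).
\end{equation}
Any map $G$ satisfying \eqref{weight} induces a map of Borel constructions $f\colon Q\to B$ with $f^*h=kh$. By Lemmas \ref{h-suffices} and \ref{compress}, it is enough to modify $G$ so that $f^*\theta=0$.

Let $U$ be a closed tubular neighborhood of $\Sigma$. The sphere $S^n\subset V$ extends to a section of $V\to Q$ over $U$. By means of this section, the part of $G$ over $U$ is the same thing as a map $s\colon U\to F$. Any homotopy of $s$ extends to a homotopy of $G$ preserving \eqref{weight}. Since $U\simeq S^n$ and $S^{n+1}$ is $n$-connected, we may assume that $s(U)\subset\Omega$.

The quotient $U/\partial U$ is the Thom space of $TS^n$, which is homotopy equivalent to $S^n\cup_{[\iota_n,\iota_n]}e^{2n}$ \cite{JW}. So \eqref{james} provides a based map
$$c\colon U/\partial U\to\Omega S^{n+1}$$
inducing isomorphisms on $H_n$ and $H_{2n}$. For $j\in\Z$, let $c^j$ be its pointwise $j$th power. Let $s_j\colon U\to\Omega$ be the pointwise concatenation of $c^j$ with $s$. After reparametrizing paths along a collar, $s_j$ agrees with $s$ on $\partial U$. Replacing $s$ by $s_j$, we obtain a new map satisfying \eqref{weight}, and hence a map $f_j\colon Q\to B$ with $f_j^*h=kh$. We show that $f_j^*\theta=0$ for suitable choices.

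\medskip
\noindent\emph{Case 1: $n$ is even.} By \eqref{v}, the class $v^2-(-1)^{n/2}h^n\in H^{2n}(B)$ vanishes on $Q$. Hence
\begin{equation}
\label{theta}
v^2-(-1)^{n/2}h^n=\lambda\theta
\end{equation}
for some integer $\lambda$. The restriction of $h$ to $\Omega$ is zero. The restriction of $v$ to $\Omega$ takes the value $\pm2$ on $S^n$, and $H^*(\Omega;\Q)$ is a polynomial ring. Therefore $\lambda\ne 0$.

Since $n+2\le 2n-2$, the relation $hv=0$ holds on $B$. It follows that $f_j^*v=t_jv$ for some integer $t_j$. The congruence in \eqref{v} also holds on $B$, and it gives $t_j\equiv k^{n/2}\pmod 2$.

Evaluating $f_j^*v$ on $\Sigma$, we see that $(s_j)_*[\Sigma]=t_j[S^n]$ in $H_n(\Omega)$. The zero section $\Sigma\to U/\partial U$ acts on $H_n$ by the Euler number $2$, up to sign. So $t_j=t_0\pm2j$, with a sign independent of $j$. We can therefore choose $j$ with $t_j=k^{n/2}$. For this $j$, equation \eqref{theta} gives
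$$\lambda f_j^*\theta=k^n\bigl(v^2-(-1)^{n/2}h^n\bigr)=0\in H^{2n}(Q)\cong\Z,$$
and thus $f_j^*\theta=0$.

\medskip
\noindent\emph{Case 2: $n$ is odd and $k$ is even.} We first show that $s\colon U\to F$ is null homotopic. We have
$$\pi_n(F)\cong\pi_n(B)\cong\pi_n(Q)\cong\pi_n(V)\cong\Z/2,$$
so it suffices to show that $f\vert_\Sigma$ is divisible by $2$ in $\pi_n(B)$.

Put $r:=(n-1)/2$, and take a linear subspace $\C P^r\subset Q$. The pair $(Q,\C P^r)$ is $n$-connected, so the inclusion of $\Sigma$ deforms into $\C P^r$. The fiber $F$ of $B\to BS^1$ is $(n-1)$-connected, and $\dim_\R\C P^r=n-1$. Hence a map $\C P^r\to B$ is determined up to homotopy by the pullback of $h$. In particular, $f\vert_{\C P^r}$ is homotopic to the coordinatewise $k$th power map of $\C P^r$ followed by the inclusion into $B$. This power map acts on $\pi_n(\C P^r)\cong\Z$ by the even number $k^{r+1}$, which proves the claim.

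We may therefore start with a constant map $s$. The maps $f_j$ and $f$ agree outside $U$, and over $U$ the class $\theta$ is pulled back from $(F,V)$. Consequently
$$\langle f_j^*\theta-f^*\theta,[Q]\rangle=\langle\theta,(c^j)_*[U/\partial U]\rangle.$$
Since $n$ is odd, the generator of $H^n(U/\partial U)$ has square zero. So $[U/\partial U]$ is a primitive homology class, and $(c^j)_*[U/\partial U]=j\,c_*[U/\partial U]$. The right-hand side above is therefore $\pm j$, and $f_j^*\theta=0$ for a suitable $j$.
\end{proof}

The case left out of Proposition \ref{reduction} follows from Sullivan's Galois symmetry.

\begin{proposition}
\label{odd-odd}
If $n$ and $k$ are odd, then $\Psi^k$ is realizable.
\end{proposition}

\begin{proof}
The variety $Q$ and its hyperplane class are defined over $\Q$. By \cite{Su}, the absolute Galois group of $\Q$ acts on the homotopy type of the $2$-completion $Q^\wedge_2$. Its action on $H^2(Q;\Z_2)$ is through the cyclotomic character or its inverse, and this character maps onto $\Z_2^\times$. So there is a map $Q\to Q^\wedge_2$ sending $h$ to $kh$. Together with $kh\colon Q\to K(\Z,2)$, it defines a map from $Q$ to the homotopy pullback
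$$Q':=Q^\wedge_2\times_{K(\Z_2,2)}K(\Z,2).$$
The canonical map $Q\to Q'$ is a map over $K(\Z,2)$ which is the completion $V\to V^\wedge_2$ on homotopy fibers.

Since $n$ is odd, the only nonzero reduced homology group of $V$ below degree $2n+1$ is $H_n(V)\cong\Z/2$. Hence $\pi_i(V)$ is a finite $2$-group for $i\le 2n$, and the canonical map $Q\to Q'$ is $2n$-connected. So our map lifts to a self-map of $Q$ sending $h$ to $kh$. Now apply Lemma \ref{h-suffices}.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to construct the maps $\varphi$ of Proposition \ref{reduction}. We keep the notation of the previous section. Let $\mu_d\subset S^1$ be the group of $d$th roots of unity, and put $P_k:=V/\mu_{2k}$. This is a closed manifold of dimension $2N-3$. It is the circle bundle of $L^{2k}$, where $L$ is the hyperplane line bundle over $Q$. Let $\sigma$ be the real line bundle associated with the character $\zeta_k\mapsto-1$ of $\mu_{2k}$. A map $\varphi$ as in Proposition \ref{reduction} is the same thing as a section of the sphere bundle of $N\sigma$ over $P_k$.

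For a real vector bundle $E$ over a finite complex $Y$, the zero section defines the stable cohomotopy Euler class $\gamma(E)\colon Y^{-E}\to S^0$, where $Y^{-E}$ is the Thom spectrum. This class vanishes if $E$ has a nowhere zero section. The converse holds when $\dim Y<2(\operatorname{rank}E-1)$; see \cite[Part II, \S4]{CJ}. Hence $\varphi$ exists if and only if the class
$$\gamma_k:=\gamma(N\sigma)\colon P_k^{-N\sigma}\to S^0$$
vanishes.

\begin{lemma}
\label{transfer}
The order of $\gamma_k$ is a power of $2$. If $k$ is odd, then $\gamma_k=0$.
\end{lemma}

\begin{proof}
By the transfer, pullback along a $d$-fold covering is injective on twisted stable cohomotopy after inverting $d$. The pullback of $\gamma_k$ to the double cover $V/\mu_k$ is zero, because $\sigma$ becomes trivial there. This proves the first statement.

For odd $k$, the pullback of $\gamma_k$ along the $k$-fold covering $P_1\to P_k$ is $\gamma_1$. This class vanishes because of the map $z\mapsto\sqrt2\,\mathrm{Re}(z)$. So the order of $\gamma_k$ is also odd.
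\end{proof}

For $k=2$ we use the following theorem. Here $S(\C^N)$ is the unit sphere of $\C^N$.

\begin{theorem}
[Stolz \cite{St}]
\label{stolz}
Let $N\ge 2$. The least integer $\ell$ for which there is a map $g\colon S(\C^N)\to S^{\ell-1}$ with $g(iz)=-g(z)$ is
$$\ell=\begin{cases}
N+1&\text{if }N\equiv 0,2\pmod 8,\\
N+2&\text{if }N\equiv 1,3,4,5,7\pmod 8,\\
N+3&\text{if }N\equiv 6\pmod 8.
\end{cases}$$
\end{theorem}

\begin{lemma}
\label{two}
If $n\not\equiv 4\pmod 8$, then $\gamma_2=0$.
\end{lemma}

\begin{proof}
Consider $q\colon S(\C^N)\to\C$ given by $q(z)=z\cdot z$. It satisfies $q(iz)=-q(z)$, it has $0$ as a regular value, and $q^{-1}(0)=V$. For small $\varepsilon>0$, decompose the lens space $S(\C^N)/\mu_4$ into
$$T:=\{|q|\le\varepsilon\}/\mu_4\quad\text{and}\quad W:=\{|q|\ge\varepsilon\}/\mu_4.$$
Then $T$ is the disk bundle of $2\sigma$ over $P_2$, in such a way that $q$ is the tautological section of $2\sigma$ over $T$.

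Every $z$ with $q(z)\ne 0$ can be written as $t(x+iy)$, where $t\in S^1$ and $x,y\in\R^N$ are orthogonal with $\|x\|>\|y\|$. This expression is unique up to a simultaneous change of the signs of $t,x,y$, and $|q(z)|=\|x\|^2-\|y\|^2$. Shrinking $y$ to zero and normalizing is an equivariant deformation which does not decrease $|q|$. Hence $W$ deformation retracts onto $\{|q|=1\}/\mu_4$, a manifold of dimension $N$. Since $S^{N+1}$ is $N$-connected, any two nowhere zero sections of $(N+2)\sigma$ over $W$ are homotopic through nowhere zero sections.

We have $N\not\equiv 6\pmod 8$. So by Theorem \ref{stolz}, the bundle $N\sigma\oplus2\sigma$ has a nowhere zero section over the whole lens space. By the previous paragraph, we may assume that this section equals $(0,q)$ over $W$. Thus the section $(0,q)$ over $\partial T$ extends over $T$ without zeros, and its relative Euler class
$$(T,\partial T)^{-N\sigma-2\sigma}\to S^0$$
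vanishes. This relative class is the product of $\gamma_2$ with the relative Euler class of the tautological section $q$. The latter gives the canonical equivalence
$$(T,\partial T)^{-N\sigma-2\sigma}\simeq P_2^{2\sigma-N\sigma-2\sigma}=P_2^{-N\sigma}.$$
Therefore $\gamma_2=0$.
\end{proof}

For higher powers of $2$ we use the vanishing line in the Adams spectral sequence, which is also a tool in \cite{St}.

\begin{lemma}
\label{four}
If $n\ge 4$ is even and $k=2^e$ with $e\ge 2$, then $\gamma_k=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{transfer}, we may localize at $2$. Write $N=2d$, so that $d\ge 3$.

Let $S^0=S_0\leftarrow S_1\leftarrow\cdots$ be a minimal mod $2$ Adams resolution of the sphere spectrum. By Adams \cite{A}, the groups $\mathrm{Ext}^{s,t}_{\mathcal A}(\Z/2,\Z/2)$ over the Steenrod algebra vanish for $0<t-s<2s-3$. Hence
\begin{equation}
\label{vanishing}
\pi_i(S_s)=0\qquad\text{for }0<i<2s-3.
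\end{equation}
Moreover $S_s$ is connective, and $\pi_0(S_s)$ maps isomorphically onto $2^s\pi_0(S^0)$. So the generator of $H^0(S^0)$ pulls back to $2^su$ for a generator $u$ of $H^0(S_s)$.

Take $s:=d+1$. The spectrum $P_k^{-N\sigma}$ has dimension $N-3=2d-3<2s-3$. By \eqref{vanishing}, a map $P_k^{-N\sigma}\to S_s$ is therefore null if it pulls $u$ back to zero.

The pullback of $L^k$ to $P_k$ is isomorphic to $2\sigma$ as a real vector bundle. So $\gamma_k$ is the composite
$$P_k^{-N\sigma}\to Q^{-dL^k}\xrightarrow{\gamma(dL^k)}S^0.$$
The fiberwise squaring maps $L^{2^j}\to L^{2^{j+1}}$ are proper and preserve zero sections. Applying them to one summand at a time, we factor $\gamma(dL^k)$ as a composite of $ed$ maps
$$Q^{-dL^k}\to\cdots\to Q^{-dL}$$
followed by $\gamma(dL)$. Under the Thom isomorphisms, each of these $ed$ maps is multiplication by $2$ in cohomology. So each of them is zero in mod $2$ cohomology. Since $ed\ge s$, the map $\gamma(dL^k)$ lifts to a map $g\colon Q^{-dL^k}\to S_s$.

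The cohomology Euler class of $dL^k$ is $k^dh^d$, and $H^*(Q)$ is torsion free. Also $h^d=h(a+b)=2ha$. Under the Thom isomorphism we therefore have
$$g^*u=2^{ed-s}h^d=2^{(e-1)d}\,ha.$$
Since $e\ge 2$ and $d\ge 3$, we have $(e-1)d\ge e+1$. Thus $g^*u$ is a multiple of $2kh$. This is the Euler class of the circle bundle $P_k\to Q$ up to sign, so $g^*u$ pulls back to zero over $P_k$. Hence the composite $P_k^{-N\sigma}\to Q^{-dL^k}\to S_s$ is null, and so is $\gamma_k$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{main}]
The cases $Q_1\cong S^2$ and $Q_2\cong S^2\times S^2$ are clear, so let $n\ge 3$.

Suppose that $n\equiv 4\pmod 8$ and $k\equiv 2\pmod 4$. We apply Proposition \ref{obstruction} with $X=M=Q$, $j$ the identity, $m=n/2$, $e=1$, and $Z=\C P^m$ a linear subspace dual to $a$. The manifold $Q$ is spin, since $c_1(Q)=nh$. The determinant of the normal bundle of $Z$ is the restriction of $L^{m-1}$, and $\langle a^2,[Q]\rangle=1$. Hence $\Psi^k$ is not realizable.

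For the converse, let $R$ be the set of integers $k$ for which $\Psi^k$ is realizable. It is closed under multiplication. It contains $0$, by the constant map, and $-1$, by complex conjugation and Lemma \ref{h-suffices}. Furthermore:
\begin{enumerate}
\item $R$ contains all odd positive integers. This follows from Proposition \ref{odd-odd} for odd $n$, and from Lemma \ref{transfer} and Proposition \ref{reduction} for even $n$.
\item $R$ contains $2$ if $n\not\equiv 4\pmod 8$, by Lemma \ref{two} and Proposition \ref{reduction}.
\item $R$ contains $2^e$ for all $e\ge 2$ if $n$ is even, by Lemma \ref{four} and Proposition \ref{reduction}.
\end{enumerate}
Thus $R=\Z$ if $n\not\equiv 4\pmod 8$. If $n\equiv 4\pmod 8$, then $R$ contains every $k\not\equiv 2\pmod 4$.
\end{proof}

\begin{proof}
[Proof of Corollary \ref{degrees}]
A self-map $f$ of $Q$ satisfies $f^*h=kh$ for some integer $k$, and its degree is then $k^n$. The corollary follows from Lemma \ref{h-suffices} and Theorem \ref{main}.
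\end{proof}

\end{document}
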